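\documentclass[prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\jb}[1]{\langle#1\rangle}
\begin{document}

\title{Anderson universality of the spectral statistics of dilute quantum percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that near the band edge three-dimensional quantum bond percolation,
with a small fraction $q$ of missing bonds, reproduces level by level the
spectrum of an Anderson model with site disorder of variance $6.695\ldots q$.
The two models can be coupled so that, after an explicit energy shift, their
eigenvalues agree to far less than the mean level spacing. The coarse-grained
eigenfunctions agree as well. The theorem covers the energies at which the
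mobility edge is expected, in samples whose size in units of the mean free
path diverges as a power of $1/q$. It uses no scaling assumption. If finite
size scaling is assumed, it implies that in this regime the two models have
exactly the same critical exponent $\nu$ and the same scaling function.
\end{abstract}
\maketitle

The subject of this paper is the relation between the level statistics of
quantum percolation and those of the Anderson model. We take a particle on a
cubic lattice from which a small fraction of the bonds has been removed, and
compare its eigenvalues, one at a time, with those of a particle in a random
site potential.

Level spacings have been a standard probe of the metal insulator transition
since the work of Shklovskii {\it et al.}~\cite{Shk}. Berkovits and Avishai
\cite{BA} applied them to bond percolation and found a threshold
$p_q=0.33\pm.01$ and an exponent $\nu=1.35\pm.10$. They inferred that the
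model is probably in the Anderson universality class, contrary to the series
estimate $\nu=0.38\pm.07$ \cite{Chang}. Later simulations support their view
\cite{KO,Tra,UV}. The largest one known to us gives $\nu=1.622\pm.035$ for
site percolation \cite{UV}, against $\nu=1.59\pm.01$ for the Anderson model
\cite{Rod}. All this evidence is numerical. Rigorous work on quantum
percolation has dealt with other questions, such as the density of states
\cite{BSV} and the threshold on trees \cite{BO}, and the recent theorems on
localization and delocalization in Refs.~\cite{LLZ,OAI} concern random
potentials. We know of no theorem relating the level statistics of the two
models.

One reason to expect such a relation is the old idea that short range
disorder acts as white noise near a band edge \cite{LGP}. The white noise
operator has been constructed in three dimensions \cite{Lab}, and in two
dimensions it is the limit of lattice models with a small potential
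\cite{CGP}. Gaussian eigenvalue corrections are known for weaker disorder,
both for lattice potentials \cite{BFK} and for small obstacles \cite{FOT}.
Elgart \cite{Elg} proved localization for the Anderson model almost up to
the energies studied here. Our problem has two further difficulties. A
missing bond is never a small perturbation. Moreover, critical statistics
require samples much larger than the mean free path, and errors smaller than
the level spacing. We handle both by Lindeberg's replacement method, as used
for random matrices \cite{TV,EYY}, applied to the scattering matrices of
whole blocks. The Green function bound that it needs is obtained by
estimating means and fluctuations separately, an idea also used in
Refs.~\cite{LOTT,BDH}.

We first define the models. Both live on the periodic cube of side $L$, whose
adjacency matrix is $H_0$. For a bond $e=\{x,y\}$ let $\omega_e=1$ if $e$ is
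missing and $\omega_e=0$ otherwise. Bonds are missing independently with
probability $q=1-p$. The Hamiltonians are
\begin{equation}
H_P=H_0-\sum_{e=\{x,y\}}\omega_e\big(\ket x\bra y+\ket y\bra x\big),\qquad
H_A=H_0-\sigma\sum_x v_x\ket x\bra x .
\end{equation}
The $v_x$ are independent copies of a bounded symmetric variable $v$ of
variance one, for instance a uniform one. Let $g$ be the Green function of
$h_0=6-H_0$ on $\mathbb Z^3$, and $g_0=g(0)=0.25273\ldots$. Set
\begin{equation}
t=\frac1{5/6+2g_0}=0.7469\ldots,\qquad \sigma^2=12t^2q,\qquad
\alpha=6t+12t^2g_0=6.173\ldots .
\end{equation}
A further constant $\beta$ is given by the convergent lattice sum
(\ref{beta}). Write $E_1\ge E_2\ge\cdots$ for the eigenvalues and $\psi_j$
for the normalized eigenfunctions.

\medskip\noindent{\bf Theorem.} {\it For every $m\ge1$ there are $\kappa>0$
and $C$ such that the following holds for all small $q$, with $N=q^{-\kappa}$.
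Let $1/q\le L\le N/q$, and let $\cal D$ be a family of at most $N^m$ sets of
sites. Then $H_P$ and $H_A$ can be coupled so that, with probability at least
$1-C/N$, for all $j\le N(qL)^3$,
\begin{equation}\label{main}
\big|E_j^P-E_j^A+\alpha q+\beta q^2\big|\le q^2N^{-m},\qquad
\big|E_j^P-(6-6tq)\big|\le 2q^2N^2 .
\end{equation}
On the same event, if $E_j^A$ is at least $q^2N^{-m}$ away from the other
eigenvalues of $H_A$, then
\begin{equation}\label{main2}
\Big|\sum_{x\in S}\big(|\psi_j^P(x)|^2-|\psi_j^A(x)|^2\big)\Big|\le N^{-m}
\qquad\text{for all }S\in\cal D .
\end{equation}}

On the clean torus the mean spacing of these levels exceeds $q^2N^{-4}$, so
for large $m$ the error is far below it. The Born mean free path is
$4\pi/\sigma^2\approx1.9/q$. The Ioffe--Regel criterion therefore places the
mobility edge at wave numbers of order $q$, that is, at $j$ of order $(qL)^3$,
well inside the range of the theorem. This heuristic plays no part in the
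proof.

\medskip
We begin the proof by writing both models as sums of independent scatterers.
Below, $X\lesssim Y$ means $|X|\le CY$, and constants may depend on $m$ and on
the law of $v$. Put $\ell=\ln(1/q)$ and $\jb x=1+|x|$. To each bond and each
site attach the operator
\begin{equation}
W_e=\omega_e\big(\ket x\bra y+\ket y\bra x\big)
-\theta\big(\ket x\bra x+\ket y\bra y\big),\qquad
W_x=(\sigma v_x+g_0\sigma^2)\ket x\bra x ,
\end{equation}
where $\theta=tq+\beta q^2/6$. Adding to $h_0$ all the bond scatterers, or all
the site scatterers, gives
\begin{equation}
h_P=6-6\theta-H_P,\qquad h_A=6+g_0\sigma^2-H_A .
\end{equation}
Since $6\theta+g_0\sigma^2=\alpha q+\beta q^2$, we must match the lowest
eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of $h_P$ and $h_A$. Every
scatterer $c$ satisfies
\begin{equation}\label{mom}
\|W_c\|\lesssim1,\qquad \|\E W_c\|\lesssim q,\qquad \E\|W_c\|^2\lesssim q .
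\end{equation}
A bond from $x$ in a positive coordinate direction is said to be based at $x$.
In distances, $c$ stands for its base site.

Let $T_c=W_c(1+gW_c)^{-1}$ be the zero energy scattering matrix. On a bond,
$g$ has eigenvectors $\ket{e_\pm}=(\ket x\pm\ket y)/\sqrt2$ with eigenvalues
$g_+=2g_0-1/6$ and $g_-=1/6$. Hence $T_e$ is diagonal in this basis, with
entries $\tau_\pm=u_\pm/(1+g_\pm u_\pm)$, where $u_\pm=\pm\omega_e-\theta$.
For a site, $T_x$ has the single entry $\tau_x=u/(1+g_0u)$, where
$u=\sigma v_x+g_0\sigma^2$. Expanding in $q$, and using $t=1/(1+g_+)$ and the
symmetry of $v$, we find
\begin{gather}
\E\tau_+=(t^2-t^3-\beta/6)q^2+O(q^3),\qquad
\E\tau_x=g_0^3\sigma^4(2-\E v^4)+O(q^3),\label{one}\\
\E\,T_e\otimes T_e=q\,T_e^\circ\otimes T_e^\circ+O(q^2),\quad
T_e^\circ=t\ket{e_+}\bra{e_+}-\tfrac65\ket{e_-}\bra{e_-},\qquad
\E\tau_x^2=\sigma^2+O(q^2).\label{two}
\end{gather}
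In particular, with $\chi=\E\tau_-=O(q)$,
\begin{equation}\label{neutral}
\E T_e=\chi\ket{e_-}\bra{e_-}+O(q^2),\qquad \E T_x=O(q^2).
\end{equation}

Next consider a block $B$, by which we mean a rectangular box with sides
between $\rho$ and $2\rho$. Here $\rho=\lfloor q^{-\zeta}\rfloor$. The
exponents $\zeta,\kappa\le1/10$ are fixed at the end. We write $O_*(Y)$ for a
quantity bounded by $CN^C\rho^CY$, where the exponent of $\rho$ is an absolute
constant and that of $N$ depends only on $m$. Let $W$ be the sum of the bond
scatterers based in $B$, or of the site scatterers in $B$. It acts on the set
$\bar B$ of sites touched by these bonds. On $\bar B$ define
\begin{equation}
T=W(1+gW)^{-1}=W-W(g^{-1}+W)^{-1}W,\qquad \tau=\bra{\bf 1}T\ket{\bf 1},
\end{equation}
where $\bf 1$ is the constant function.

These quantities are well defined. Indeed $h_0=2\sum_e\ket{e_-}\bra{e_-}$, so
the missing bonds contribute at least $-h_0/2$ as a quadratic form. The rest of
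$W$ is $O(q^{1/2})$ per site, and $|\psi(x)|^2\le g_0\bra\psi h_0\ket\psi$ on
$\mathbb Z^3$. Thus $h_0+W\ge h_0/4$, and $0<(g^{-1}+W)^{-1}\le4g$. The same
holds when each $W_c$ is multiplied by a number in $[0,1]$. On this set of
configurations the derivatives of $T$ of any fixed order are $O_*(1)$.

\medskip\noindent{\bf Lemma 1.} {\it For either filling of the block,
\begin{equation}\label{blk}
\E T=\sum_c\E T_c+O_*(q^2),\quad
\E\,T\otimes T=\sum_c\E\,T_c\otimes T_c+O_*(q^2),\quad
\E\tau^2=\sigma^2|B|+O_*(q^2).
\end{equation}
With $\beta$ given by (\ref{beta}),
\begin{equation}\label{match}
\E\tau_P-\E\tau_A=O(q^2\rho^2\ell)+O_*(q^3).
\end{equation}}

{\it Proof.} For a smooth function $\Psi$ let
$\Delta_c\Psi(Y)=\Psi(Y+W_c)-\Psi(Y)$. Order the scatterers and let $W_{>c}$ be
the sum of those after $c$. Then
$\Psi(W)=\Psi(0)+\sum_c\Delta_c\Psi(W_{>c})$, and this identity can be
iterated. By Taylor's formula and (\ref{mom}), the average of $k$ distinct
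differences is $O(q^k)$ times a bound on the first $2k$ derivatives of $\Psi$.
One iteration gives the first two claims. The third follows from (\ref{two}),
since $\bra{\bf1}T_e\ket{\bf1}=2\tau_+$ and $3\cdot4t^2q=\sigma^2$. Two
iterations give
\[
\E\tau=\sum_c\E\bra{\bf1}T_c\ket{\bf1}+\sum_{c<c'}\E\tau_{cc'}+O_*(q^3),
\]
where $\tau_{cc'}=\Delta_c\Delta_{c'}\tau(0)$.

The derivatives of $\tau_{cc'}$ are bounded uniformly in the pair, and it
vanishes when either scatterer does. Hence
$\E\tau_{cc'}=q^2k(c,c')+O(q^3)$ uniformly, with $k$ independent of $q$ and
$\beta$. When $s=|c-c'|$ is large, $\tau_{cc'}$ is the convergent sum of the
terms $(-1)^{n-1}\bra{\bf1}T_cgT_{c'}gT_c\cdots\ket{\bf1}$ with $n\ge2$
alternating factors $T$, and of the same terms with $c$ and $c'$ exchanged.

Use $g=O(s^{-1})$, $\nabla g=O(s^{-2})$ and (\ref{neutral}). The terms with
$n=2$ have mean $O(q^4)$, because $e_-$ is orthogonal to $\bf1$. Those with
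$n=3$ have mean $O(q^2s^{-4}+q^3)$. Those with $n\ge5$ have total mean
$O(q^2s^{-4})$. The terms with $n=4$ have mean
\[
-2g(c-c')^3\,\E\bra{\bf1}T_c\ket{\bf1}^2\;\E\bra{\bf1}T_{c'}\ket{\bf1}^2
+O(q^2s^{-4}).
\]
Let $k_P(x)$ be half the sum of $k(c,c')$ over distinct bonds based at $0$ and
at $x$. Define $k_A(x)$ likewise for sites. Both equal
$-144t^4g(x)^3+O(\jb x^{-4})$, so their difference is summable. Define
\begin{equation}\label{beta}
\beta=6t^2(1-t)+144t^4g_0^3(\E v^4-2)+\sum_{x\in\mathbb Z^3}[k_P(x)-k_A(x)].
\end{equation}
By (\ref{one}), the terms proportional to $q^2|B|$ in $\E\tau_P-\E\tau_A$ now
cancel. What remains is $O_*(q^3)$ and a term bounded by
$Cq^2\sum_{x\in B,\,y\notin B}\jb{x-y}^{-4}\lesssim q^2\rho^2\ell$.
\hfill$\square$

\medskip
We now need the Green function slightly below the spectrum. For
$1\le r\le1/(qN)$ put
\[
\mu=r^{-2},\qquad w(x)=\jb x^{-1}(1+|x|/r)^{-4},\qquad R=(h_0+\mu)^{-1}
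\ \text{on the torus}.
\]
On $\mathbb Z^3$ one has the standard heat kernel bound
$\nabla^ke^{-sh_0}(x)\lesssim(1+s)^{-(3+k)/2}e^{-|x|/(C\sqrt{1+s})}$.
Integrating it against $e^{-\mu s}$ and summing over periodic images gives
\begin{equation}\label{free}
\nabla^kR(x)\lesssim\jb x^{-k}w(x)\quad(k=0,1,2),\qquad
R(x)-g(x)\lesssim1/r .
\end{equation}
With $M_0=r^2$, $M_1=r$ and $M_2=M_3=\ell$, we have
$\sum_u\jb u^{-k}w(u)\lesssim M_k$. The longer of $u$ and $x-u$ has length at
least $|x|/2$. Bounding the corresponding factor $w$ gives, for $k=0,1,2$,
\begin{equation}\label{conv}
w(u)w(x-u)\lesssim w(x)[w(u)+w(x-u)],\qquad
\sum_u\jb u^{-k}w(u)w(x-u)\lesssim\min\{M_kw(x),M_{k+1}\}.
\end{equation}

We also use two consequences of independence. Let $Y$ be a function of the
scatterers, and let $Y^c$ be any function not depending on $W_c$. When the
scatterers are revealed in order, the martingale increment of $Y$ at $c$
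equals that of $Y-Y^c$. Therefore
\begin{equation}\label{cov}
|{\rm Cov}(Y,Y')|\le\sum_c\|Y-Y^c\|_{L^2}\|Y'-Y'^c\|_{L^2}.
\end{equation}
Suppose that $|Y-Y^c|\le I_c\|W_c\|+J_c$, with $I_c$ deterministic and
$J_c\ge0$, and split each increment accordingly. Freedman's inequality
\cite{Fre} says that a martingale with increments at most $I$ and total
conditional variance at most $V$ deviates by $u$ with probability at most
$2e^{-u^2/(2V+2Iu)}$. Applying it to the first part, and Markov's inequality to
the second, gives
\begin{equation}\label{conc}
{\mathbb P}(|Y-\E Y|>u)\lesssim
\exp\Big(-\frac{u^2}{C(q\sum_cI_c^2+u\max_cI_c)}\Big)+\frac1u\sum_c\E J_c .
\end{equation}

Let $\cal S$ be any deterministic set of bonds and sites, and let
$h=h_0+\sum_{c\in\cal S}W_c$. Call $h$ {\it good} if $h+\mu>0$ and
$G=(h+\mu)^{-1}$ satisfies $G(x,y)\le2Kw(x-y)$ for all $x,y$. Here $K$ is a
large absolute constant. The off-diagonal entries of $h$ are nonpositive, so
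$G$ then has nonnegative entries. If $h$ is not good, we set $G$, and the
quantities $D$ and $\Lambda$ introduced later, equal to zero.

\medskip\noindent{\bf Lemma 2.} {\it Let $r=1/(qN)$. Uniformly in $\cal S$,
the probability that $h$ is not good is smaller than any power of $q$, and
\begin{gather}
\E G(x,y)-R(x-y)\lesssim\min\{1/r,\;qr\,w(x-y)\},\label{mean}\\
{\rm Var}\,G(x,y)\lesssim q\sum_{c\in\cal S}w(x-c)^2w(c-y)^2
\lesssim qr\,w(x-y)^2.\label{var}
\end{gather}
Let $x,x'$ be neighbors and $\phi=G(\ket x-\ket{x'})$. If all sites touched by
$\cal S$ are at distance at least $d-2$ from $x$, where $1\le d\le q^{-1/2}$,
then
\begin{equation}\label{grad}
\E\|\phi\|_2^2\lesssim1,\qquad \E\|\phi\|_1^2\lesssim N^2q^{-3}/d .
\end{equation}}

{\it Proof.} We increase $r$ in steps. Let $\pi(r)$ be the maximum over
$\cal S$ of the probability that $h$ is not good. Suppose that $\pi(r)$ is
smaller than any power of $q$. Configurations that are not good then
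contribute at most $q^{-C}\pi(r)$ to the expectations below, and we omit these
terms.

Let $G^c$ be the Green function for ${\cal S}\setminus\{c\}$. It is independent
of $W_c$. With $\tilde T_c=W_c(1+G^cW_c)^{-1}=W_c-W_cGW_c$,
\begin{equation}\label{res}
G-G^c=-G^c\tilde T_cG^c,\qquad W_cG=\tilde T_cG^c,\qquad
\|\tilde T_c\|\lesssim\|W_c\|.
\end{equation}
Thus $(G-G^c)(x,y)\lesssim\|W_c\|w(x-c)w(c-y)$, and (\ref{var}) follows from
(\ref{cov}) and (\ref{conv}).

For the mean, let $\epsilon$ be the maximum of $|\E G(x,y)-g(x-y)|$ over all
$\cal S$ and all $|x-y|\le1$. Let $\Gamma$ be the restriction of $G^c-g$ to the
sites of $c$. The resolvent identity gives
\begin{equation}\label{Texp}
\tilde T_c=T_c-T_c\Gamma\tilde T_c
=T_c-T_c\Gamma T_c+T_c\Gamma\tilde T_c\Gamma T_c .
\end{equation}
By (\ref{var}), $\E\|\Gamma\|^2\lesssim\epsilon+q$. By (\ref{cov}), the
covariance of an entry of $\Gamma$ with $G^c(u,y)$, for $u$ in $c$, is at most
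$Cq\sum_{c'}w(c-c')^3w(c'-y)\lesssim q\ell\,w(c-y)$. Hence
\[
\E[W_cG]\ket y=\E[T_c]\,\E[G^c]\ket y+O\big(q(\epsilon+q\ell)w(c-y)\big).
\]
Now $\E G-R=-\sum_cR\,\E[W_cG]$. By (\ref{neutral}), the leading part of
$\E T_c$ places a gradient on $R$. So
\begin{equation}\label{m2}
\E G(x,y)-R(x-y)\lesssim
q\sum_c\big[\jb{x-c}^{-1}+\epsilon+q\ell\big]w(x-c)w(c-y).
\end{equation}
Taking a difference in $x$ gains a further factor $\jb{x-c}^{-1}$ in the sum.
Equations (\ref{free}), (\ref{conv}) and (\ref{m2}) yield
$\epsilon\lesssim1/r+q\ell+qr(\epsilon+q\ell)$. Since $qr\le1/N$, we get
$\epsilon\lesssim1/r$, and (\ref{m2}) gives (\ref{mean}).

We next improve the pointwise bound. Fix $x,y$, and let $h',G'$ be obtained by
deleting the scatterers within distance $q^{-1/10}$ of $x$ or $y$. For
$G'(x,y)$ we have $\max I_c\lesssim q^{1/10}w(x-y)$ and
$q\sum I_c^2\lesssim w(x-y)^2/N$. By (\ref{mean}) and (\ref{conc}),
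\[
G'(x,y)\le R(x-y)+2w(x-y)
\]
except with probability $q^{-C}(\pi(r)+e^{-N/C})$.

Let $\Pi$ project onto the $O(q^{-3/10})$ sites touched by the deleted
scatterers. Entry by entry, $h\ge h'-Cq^{1/2}\Pi$. Inversion reverses the
entrywise order among positive definite matrices with nonpositive off-diagonal
entries. The Neumann series in $\Pi$, with the first bound in (\ref{conv}),
therefore gives $G(x,y)\le G'(x,y)+O(q^{1/5})w(x-y)$. Choose $K$ so that
$R+3w\le Kw$. A union bound shows that $h+\mu>0$ and $G\le Kw$ everywhere,
except with probability $q^{-C}(\pi(r)+e^{-N/C})$.

On this event $G^{n+1}\le K(CKr^2)^nw$ entrywise and $\|G\|\le CKr^2$. The
Neumann series in $\mu$ then shows that $h$ is good for every $r'$ with
$r\le r'\le(1+1/C)r$. At $r=1$, $h$ is always good, since
$h\ge h_0/2-O(q^{1/2})$ as a form and $G\le(h_0+1/2)^{-1}$ entrywise. After
$O(\ell)$ steps we reach $r=1/(qN)$. Throughout,
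$\pi(r)\le e^{C\ell^2-N/C}$, which justifies the supposition made at the
start.

It remains to prove (\ref{grad}). The differenced form of (\ref{m2}) gives
\[
\E\phi(y)\lesssim\phi_0(y)\equiv(\jb{x-y}^{-1}+q\ell)\,w(x-y).
\]
Let $V(y)$ be the maximum of ${\rm Var}\,\phi(y)$ over the sets $\cal S$
allowed for the given $d$. By (\ref{res}),
$\phi(y)-\phi^c(y)\lesssim\|W_c\|\,w(c-y)\sum_{u\in c}|\phi^c(u)|$, and
$\phi^c$ is independent of $W_c$. Hence
\[
V(y)\lesssim q\sum_{|u-x|\ge d-2}\big[\phi_0(u)^2+V(u)\big]w(u-y)^2 .
\]
Summing over $y$ gives $\sum V\lesssim qr(1/d+\sum V)$, so
$\sum V\lesssim qr/d$. Since $\sum\phi_0^2\lesssim1$, the first claim follows.
For the second use
$\E\|\phi\|_1^2\lesssim(\sum\phi_0)^2+L^3\sum V$ and
$\sum\phi_0\lesssim\ell/q$. \hfill$\square$

\medskip
From now on $r=1/(qN)$ and $\mu=q^2N^2$. We compare the spectra through smoothed
counting functions. Put $\varepsilon=q^2N^{-5m}$, $\eta=\varepsilon N^{-3}$,
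$b_1=-2/\pi$, $b_2=1/\pi$, and
\begin{equation}
f(\lambda)=\sum_{k=1,2}b_k\im\ln(\lambda-ik\eta),\qquad
f'(\lambda)=-\frac{6\eta^3/\pi}{(\lambda^2+\eta^2)(\lambda^2+4\eta^2)} .
\end{equation}
The function $f$ decreases from $1$ to $0$. It differs from a step by
$O(\eta^3/|\lambda|^3)$. Let $a=(E,U)$ range over
$E\in\varepsilon\mathbb Z\cap[-\mu,\mu]$, and over the potentials $U=0$ and
$U=q^2N^{-3m}{\bf1}_S$ with $S\in\cal D$. There are at most $N^C$ such pairs.
Define
\[
X_a(h)=\Tr f(h+U-E),\qquad F(h)=\Phi\big((X_a(h))_a\big).
\]
Here $\Phi$ is any function which, together with its partial derivatives up to
order three, is bounded by a fixed constant.

\medskip\noindent{\bf Lemma 3.} {\it
$\E F(h_P)-\E F(h_A)\lesssim N^C(\ell/\rho+\rho^Cq^{1/2})$.}

{\it Proof.} Partition the torus into blocks, and change them one at a time
from bond scatterers to site scatterers. Fix a block $B$. Let $h$ be the
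current Hamiltonian with $B$ left empty, and let $W$ be either filling, which
is independent of $h$. There are at most $N^3(q\rho)^{-3}$ blocks. It thus
suffices to show that $\E F(h+W)$ is the same for the two fillings up to
\begin{equation}\label{budget}
O(N^Cq^3\rho^2\ell)+O_*(q^{7/2}).
\end{equation}
By Lemma 2 we may again disregard configurations that are not good. For
$x\in\bar B$ let $d_x$ be one plus the distance from $x$ to the complement of
$B$, and for a bond use its base site. Then
$\sum_{x\in\bar B}1/d_x\lesssim\rho^2\ell$.

We first collect estimates for the empty block. Let $Z=\mu+E+ik\eta-U$ and
\[
D_{ak}=(h+\mu-Z)^{-1}-G=G\big[Z+Z(h+\mu-Z)^{-1}Z\big]G .
\]
The bracket has norm at most $C\mu^2/\eta\lesssim N^Cq^2$, and
$\|G\ket x\|_2^2\lesssim r$. So all entries of $D_{ak}$ are $O(N^Cq)$. The same
is true of
\[
\Lambda=\sum_{a,k}(\partial_a\Phi)\,b_k\im D_{ak}
=\sum_a(\partial_a\Phi)\,f'(h+U-E).
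\]
By (\ref{grad}) with $d=1$, the oscillation of $D_{ak}(x,y)$ and of
$\Lambda(x,y)$ over $x,y\in\bar B$ has mean $O_*(q^{3/2})$.

For $\Lambda$ we need more. Let $G_U=(h+U+\mu)^{-1}=G-G_UUG$, so that
$0\le G_U\le G$ entrywise. The formula for $f'$ shows that
$f'(h+U-E)=G_U^2MG_U^2$ with $\|M\|\lesssim\mu^4/\eta\lesssim N^Cq^6$. Also
$\|G_U^2\ket y\|_2\lesssim r^{5/2}$. Since $G_UU$ is bounded on $\ell^1$, we
have $\|G_U^2(\ket x-\ket{x'})\|_2\lesssim r^{1/2}\|\phi\|_1$. Thus
(\ref{grad}) gives, for a bond $e$ based in $B$ and any $y$,
\begin{equation}\label{Lam}
\|\bra{e_-}\Lambda\ket y\|_{L^2}\lesssim N^Cq\,(q/d_e)^{1/2},\qquad
\E|\bra{e_-}\Lambda\ket{e_-}|\lesssim N^Cq^2/d_e .
\end{equation}
Let $\Gamma$ now denote $G-g$ on $\bar B$. By (\ref{free}), (\ref{mean}) and
(\ref{var}),
\begin{equation}\label{Gam}
\E\Gamma(x,y)\lesssim Nq,\qquad \E\|\Gamma\|^2=O_*(q),\qquad
\|\Gamma(x,y)\|_{L^2}\lesssim N(q/d_x)^{1/2}\ \text{ if }|x-y|\le1 .
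\end{equation}

We now insert the block. Let
$\tilde T=W(1+GW)^{-1}=W-W(h+W+\mu)^{-1}W=O_*(\|W\|)$. Then
\begin{equation}\label{det}
X_a(h+W)-X_a(h)=\sum_kb_k\im\Tr\ln(1+\tilde TD_{ak}),
\end{equation}
where the logarithm is given by its power series. To see this, factor
$\det[1+W(G+D)]=\det(1+WG)\det(1+\tilde TD)$, and replace $Z$ by $sZ$ with
$0\le s\le1$. The bound on $D$ holds along this path. At $s=0$ both $h+\mu$ and
$h+W+\mu$ are positive, so their logarithms are real. This fixes the branch.

Taylor expansion of the logarithm and of $\Phi$ yields
\begin{equation}\label{tay}
F(h+W)-F(h)=\Tr(\tilde T\Lambda)+Q(\tilde T)+O_*(q^3\|W\|^3).
\end{equation}
The remainder has mean $O_*(q^4)$. The quadratic form $Q$ does not depend on
$W$, and its coefficients are quadratic in the real and imaginary parts of the
entries of the $D_{ak}$. Replace each entry by the diagonal entry at a fixed
site $o\in B$. This turns $Q(\tilde T)$ into
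$Q_0\bra{\bf1}\tilde T\ket{\bf1}^2$, with $Q_0=O(N^Cq^2)$, at a mean cost
$O_*(q^{7/2})$. By (\ref{Gam}), replacing $\tilde T=T-T\Gamma\tilde T$ by $T$
has the same cost. Lemma 1 then gives, for both fillings,
\[
\E Q(\tilde T)=\sigma^2|B|\,\E Q_0+O_*(q^{7/2}).
\]

As in (\ref{Texp}), the linear term is
\begin{equation}\label{three}
\Tr(\tilde T\Lambda)=\Tr(T\Lambda)-\Tr(T\Gamma T\Lambda)
+\Tr(T\Gamma\tilde T\Gamma T\Lambda).
\end{equation}
Consider the first piece. By (\ref{neutral}) and (\ref{blk}),
$\E T=\chi\sum_e\ket{e_-}\bra{e_-}+T'$, where the sum is absent for site
scatterers. Here $T'=O_*(q^2)$ and $\bra{\bf1}T'\ket{\bf1}=\E\tau$. By
(\ref{Lam}), the sum over $e$ contributes $O(N^Cq^3\rho^2\ell)$. The matrix $T'$
contributes $\E\tau\,\E\Lambda(o,o)+O_*(q^{7/2})$. By (\ref{match}), the two
fillings agree within (\ref{budget}).

The third piece is itself within (\ref{budget}). For site scatterers
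$\|W\|\lesssim q^{1/2}$, so its mean is $O_*(q^{3/2}\cdot q\cdot q)$. For bond
scatterers, the cases of no missing bond and of at least two contribute
$O_*(q^4)$. If only $e$ is missing, then $T$ and $\tilde T$ are bounded matrices
on $e$ up to $O_*(q)$. By (\ref{Gam}), this case contributes
$O(N^Cq^3/d_e)+O_*(q^4)$, which we sum over $e$.

The second piece requires a cancellation. By (\ref{two}) and (\ref{blk}), the
mean of $\Tr(T\Gamma T\Lambda)$ for the two fillings is, up to $O_*(q^{7/2})$,
\begin{equation}\label{sec}
q\sum_e\E\Tr(T_e^\circ\Gamma T_e^\circ\Lambda)\qquad\text{and}\qquad
\sigma^2\sum_{x\in B}\E[\Gamma(x,x)\Lambda(x,x)] .
\end{equation}
Take $e=\{x,y\}$. By (\ref{Lam}), (\ref{Gam}) and the Cauchy--Schwarz
inequality, we may drop the $e_-$ part of $T_e^\circ$. We may also replace
$\bra{e_+}\Lambda\ket{e_+}$ by either $2\Lambda(x,x)$ or $2\Lambda(y,y)$. Each
change costs $O(N^Cq^3/d_e)$. The term of the bond $e$ becomes
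\begin{equation}\label{half}
qt^2\,\E\big\{[\Gamma(x,x)+\Gamma(x,y)]\Lambda(x,x)
+[\Gamma(y,y)+\Gamma(y,x)]\Lambda(y,y)\big\}.
\end{equation}
If $d_x>3$, all six bonds at $x$ are based in $B$, and no scatterer of $h$
touches $x$. The equations for $G$ and $g$ then give
\[
\sum_{y:\,|y-x|=1}\Gamma(x,y)=6\Gamma(x,x)+\mu G(x,x).
\]
The terms of (\ref{half}) at such a site add up to
$12t^2q\,\E[\Gamma(x,x)\Lambda(x,x)]+O(N^Cq^4)$. Since $\sigma^2=12t^2q$, this
is the corresponding term of the second sum in (\ref{sec}).

There remain the $O(\rho^2)$ sites with $d_x\le3$. For these it is enough to
show that
\begin{equation}\label{bdry}
\E[\Gamma(x,y)\Lambda(x,x)]\lesssim N^Cq^2\qquad(|x-y|\le1).
\end{equation}
The product of the means obeys this bound by (\ref{Gam}). For the covariance,
delete one scatterer $c$ of $h$. This changes $\Gamma(x,y)$ by
$O(\|W_c\|w(x-c)^2)$. By (\ref{det}) with $W_c$ in place of $W$, it changes each
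$X_a$, and hence each $\partial_a\Phi$, by $O(N^Cq\|W_c\|)$. It changes $G+D$ by
$(G+D)W_c(G^c+D^c)$. As $G$ and $G^c$ are real, every term in the imaginary part
contains $D$ or $D^c$. Altogether
\[
\Lambda(x,x)-\Lambda^c(x,x)\lesssim N^Cq\,\|W_c\|\,[w(x-c)+q].
\]
By (\ref{cov}), the covariance is at most
$N^Cq^2\sum_cw(x-c)^2[w(x-c)+q]\lesssim N^Cq^2$. This proves (\ref{bdry}), and
with it (\ref{budget}). \hfill$\square$

\medskip
We can now prove the theorem. Choose $\zeta$ so small that
$\rho^Cq^{1/2}\le1/\rho$. Then choose $\kappa$ so small that the bound in Lemma 3
is at most $1/N$. For a closed set $\cal A$ of vectors $(X_a)$, let
${\cal A}^s$ be its closed $s$-neighborhood in the maximum norm. Take for $\Phi$
the indicator of ${\cal A}^{1/4}$, convolved with a fixed product mollifier
supported in the cube of half-width $1/4$. Lemma 3 gives
\[
{\mathbb P}\big(X(h_P)\in{\cal A}\big)\le
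{\mathbb P}\big(X(h_A)\in{\cal A}^{1/2}\big)+1/N .
\]
By Strassen's theorem \cite{Str}, this inequality for all closed $\cal A$ is
equivalent to the existence of a coupling with
$\max_a|X_a(h_P)-X_a(h_A)|\le1/2$ outside probability $1/N$. Extend the coupling
to the disorder variables by sampling them conditionally on $X$.

Let $h$ be $h_P$ or $h_A$, assumed good. Let $n(E)$ be the number of eigenvalues
of $h+U$ not exceeding $E$. An eigenvalue with $|\lambda-E|\ge\varepsilon$
satisfies $0<\lambda+\mu\lesssim(\mu/\varepsilon)|\lambda-E|$. For such
eigenvalues, replacing $f$ by a step causes a total error of at most
\[
C(\eta/\varepsilon)^3\mu^3\Tr G_U^3\lesssim N^{-9}(L/r)^3\le N^{-3}.
\]
Thus $n(E-\varepsilon)-1/10\le X_a\le n(E+\varepsilon)+1/10$. Counts are
integers, so $n_P(E-\varepsilon)\le n_A(E+\varepsilon)$ at every grid point, and
likewise with $P$ and $A$ exchanged. It follows that, for every $U$ in our
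family,
\begin{equation}\label{eig}
|\lambda_j(h_P+U)-\lambda_j(h_A+U)|\le3\varepsilon
\qquad\text{whenever }\lambda_j(h_A)\le\mu/2 .
\end{equation}

This covers the required levels. By (\ref{mean}) and (\ref{var}),
$\E\|G-R\|_{\rm HS}^2\lesssim L^3r/N$. The Hoffman--Wielandt inequality
\cite{HW} bounds the sum of the squared differences of the ordered eigenvalues
of $G$ and $R$ by $\|G-R\|^2_{\rm HS}$. Now $h_0$ has at least
$(L/r)^3/C=N^3(qL)^3/C$ eigenvalues below $\mu/4$. If $\lambda_j(h)>\mu/2$ for
some $j\le N(qL)^3+1$, that sum is therefore at least $(L/r)^3r^4/C$. This has
probability $O(1/N)$. Otherwise $-\mu<\lambda_j\le\mu/2$ for all these $j$, in
both models, and (\ref{eig}) with $U=0$ gives (\ref{main}).

Finally, suppose that $\lambda_j(h_A)$ has a gap of at least $q^2N^{-m}$. By
(\ref{eig}), $\lambda_j(h_P)$ has at least half this gap. With $u=q^2N^{-3m}$,
second order perturbation theory gives in both models
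\[
\lambda_j(h+u{\bf1}_S)-\lambda_j(h)
=u\sum_{x\in S}|\psi_j(x)|^2+O(uN^{-2m}).
\]
Since $\varepsilon/u=N^{-2m}$, Eq.~(\ref{eig}) implies (\ref{main2}). The
theorem is proved. \hfill$\square$

\medskip
We turn to the finite size scaling analysis of Refs.~\cite{Shk,BA}. Take
$m=20$, and unfold the spectrum locally over thirteen spacings, as in
Ref.~\cite{BA}:
\begin{equation}
s_j=\frac{13\,(E_j-E_{j+1})}{E_{j-6}-E_{j+7}+q^2N^{-10}},\qquad
\gamma(j)=\E\,\Theta(s_j).
\end{equation}
The last term in the denominator is far below the mean spacing and only
prevents division by zero. The function $\Theta$ is bounded and Lipschitz. A
slightly smoothed step at $s=2$ gives, up to normalization, the parameter used
in those papers. By (\ref{main}), $s_j^P-s_j^A\lesssim N^{-10}$ on the event of
the theorem. Hence, without any assumption,
\begin{equation}\label{gam}
\gamma_P(j)-\gamma_A(j)\lesssim q^{\kappa},\qquad 7\le j\le N(qL)^3-7 .
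\end{equation}

Now take $L=\lfloor N/q\rfloor$, so that the scaled size $Y=qL$ diverges as
$q\to0$. The control parameter is the scaled filling $j/Y^3$, which can be varied
through either the energy or $p$. The one parameter scaling hypothesis for the
model $M=P,A$ states that
\begin{equation}\label{fss}
\gamma_M(j)-{\cal F}_M\big((j/Y^3-n_M)\,Y^{1/\nu_M}\big)\to0
\qquad(q\to0),
\end{equation}
uniformly for $j/Y^3$ in compact subsets of $(0,\infty)$. Here $n_M>0$ is the
critical filling, and ${\cal F}_M$ is bounded, continuous and strictly
monotone. We take $\nu_M>1/3$, so that the critical window contains many
levels.

\medskip\noindent{\bf Corollary.} {\it If (\ref{fss}) holds for both models,
then $n_P=n_A$, $\nu_P=\nu_A$ and ${\cal F}_P={\cal F}_A$.}

{\it Proof.} Apply (\ref{gam}) at a fixed filling below both critical values,
and at one above both. This gives
${\cal F}_P(\pm\infty)={\cal F}_A(\pm\infty)$. If $n_P\ne n_A$, a filling
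between them gives ${\cal F}_P(+\infty)={\cal F}_P(-\infty)$, which is
impossible. If $\nu_P<\nu_A$, take $j=\lfloor n_PY^3+xY^{3-1/\nu_P}\rfloor$. Then
${\cal F}_P(x)={\cal F}_A(0)$ for every $x$, which is also impossible. The case
$\nu_A<\nu_P$ is symmetric. The same choice of $j$ now gives
${\cal F}_P(x)={\cal F}_A(x)$. \hfill$\square$

\medskip
In summary, the agreement between quantum percolation and the Anderson model,
inferred in Ref.~\cite{BA} from fitted exponents, holds in the dilute regime for
the individual levels themselves. For isolated levels it extends to the box
probabilities used in multifractal analysis \cite{Rod}. Under (\ref{fss}), the
second bound in (\ref{main}) also gives the slope with which the mobility edge
meets the band edge, $1-p_q(E)\simeq(6-E)/(6t)\approx0.223\,(6-E)$.

The result has definite limits. It concerns $p$ close to one and energies close
to the band edge, and it gives no new value for $\nu$ or for the threshold near
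$p=0.33$. The exponent $\kappa$ is small and has not been optimized. The
existence of the transition is not proved, and the equality of the exponents,
unlike the theorem and (\ref{gam}), rests on the scaling hypothesis. Carrying
that equality to the middle of the band would require showing that $\nu$ is
constant along the mobility edge, as the simulations indicate \cite{Tra,UV}.

\end{document}
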